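\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Narrow transition problems beyond Brownian motion]{Narrow transition
problems beyond Brownian motion:\\ the Markov property for chaotic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the narrow transition problem, a particle moves between cavities that
communicate through small openings. We study it for Newtonian motion with
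elastic reflections and no noise. For ergodic hyperbolic semi-dispersing
cavities in any dimension, joined by apertures or semi-dispersing tunnels in
arbitrary positions, we prove that the sequence of visited cavities is
asymptotically Markovian. The estimate is uniform over all time lags and allows
conditioning on the whole past. We deduce convergence to a continuous-time jump
process and a coupling with this process at all times. For almost every
position of the openings, the jump rates are those of transition state theory.
No rate of mixing is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A particle that must find a small opening in order to leave a cavity faces an
entropic barrier. For Brownian motion this is the narrow escape problem
\cite{HS}. When the opening leads to another cavity, Carillo \cite{Car} calls it
the narrow transition problem. The quasi-stationary approach
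\cite{LRS,CLNSV,Car} yields an exponential exit time, independent of the exit
hole, and computes the parameters of both laws. Its purpose is to justify
kinetic Monte Carlo models, which replace the motion by a Markov jump process
between cavities \cite{LRS}. This justification relies on the noise. Here we
prove the Markov description for chaotic Newtonian motion.
Section~\ref{s:problem} presents the problem, Section~\ref{s:lit} reviews
earlier work, and Section~\ref{s:contrib} lists the results.

\subsection{Introduction to the narrow transition problem without noise}
\label{s:problem}
Consider finitely many chambers $\Omega_i$ joined by openings of size $\e$. A
particle moves at unit speed and is reflected elastically by the walls. Only its
initial condition is random. Let $I_n$ be the chamber in which the $n$-th
collision with a chamber wall takes place. We show that, in equilibrium and for
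every chamber $j$,
\begin{equation}\label{eq:main}
 \sup_{L\ge0}\ \mathbb E\,\bigl|\,\mathbb P(I_L=j\mid I_0,I_{-1},I_{-2},\dots)
 -\mathbb P(I_L=j\mid I_0)\,\bigr|\ \underset{\e\to0}{\longrightarrow}\ 0 .
\end{equation}
Since $L$ is arbitrary, this covers all time scales at once, including those
that one cannot compute.

For a diffusion, the Markov property reduces transitions to a succession of
escape problems. There is no such reduction here. The particle enters a chamber
through a set of vanishing measure, in a state determined by its history.
Moreover, two trajectories that converge in one chamber generally separate again
in the next. The stable manifolds of the closed chambers therefore give no
information beyond the first crossing.

\subsection{Geometries and bibliography review}\label{s:lit}

\step{The narrow escape problem} for billiards concerns one chamber with
absorbing holes. Demers, Wright and Young \cite{DWY} obtained escape rates and
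limiting distributions for planar Lorentz gases. Poisson laws for visits to holes
were proved by P\`ene and Saussol \cite{PS}, and by Bunimovich and Su \cite{BS}
for almost every hole position in a large class of planar tables. These works
use Young towers. In higher dimension, towers were constructed in \cite{BT} under
a complexity assumption.

\step{The narrow transition problem} without noise has mainly been studied for
piecewise expanding interval maps, by Keller and Liverani \cite{KL} and by
Gonz\'alez Tokman, Hunt and Wright \cite{GHW}, who also discuss two billiard
tables joined by a hole. The closest result to ours is due to Dolgopyat and
Wright \cite{DW}. They prove convergence to a Markov chain for such interval
maps, and they propose billiards with small holes or narrow tunnels as the next
case. We know of no proof of the Markov limit for general pairs of Sinai
billiards, even in the plane.

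\step{The dense Lorentz gas} consists of discs separated by narrow gaps. Machta
and Zwanzig \cite{MZ} modelled it by a random walk between cells, on the
assumption that the particle forgets its past in each cell; see also \cite{Bun}.

\subsection{Contribution and outline of the paper}\label{s:contrib}
Our main result is Theorem~\ref{thm:main}, which gives the Markov property under
three explicit hypotheses. It implies \eqref{eq:main} and the other statements
of Table~\ref{tab}. In particular, it extends the Markov limit of \cite{DW} to
billiards in every dimension. For comparison with the table, a Brownian particle
in dimension three needs a mean time $|\Omega|/(4\e)$ to find a disc of radius
$\e$, and $|\Omega|\ell/|\Gamma|$ to cross a tube of length $\ell$ and
cross-section $\Gamma$ \cite{Car}.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Geometry & Limit, any position & Rate, typical position & Propositions\\
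\midrule
Absorbing holes & exponential law & $|\Gamma|/(4|\Omega|)$
 & \ref{prop:escape}, \ref{prop:rates}\\
Aperture, straight prism & Markov chain & $|\Gamma|/(4|\Omega_i|)$
 & \ref{prop:trans}, \ref{prop:rates}\\
General tunnel & Markov chain & $\text{flux}/(4\pi|\Omega_i|)$
 & \ref{prop:trans}, \ref{prop:rates}\\
Gaps of a Lorentz gas & Markov chain & not identified & \ref{prop:trans}\\
\bottomrule
\end{tabular}
\medskip
\caption{Summary of the results. Rates are shown for $d=3$ and unit speed. The
last row concerns $d=2$.}\label{tab}
\end{table}

The proof takes two nearby trajectories of the \emph{coupled} system and
exchanges their futures, by a map that almost preserves the measure. The
estimates are uniform in $\e$ and in the length of the trajectories. Several
ingredients are borrowed. Monotone quadratic forms come from \cite{Woj,LW}. The
exchange is a finite-time version of the local product structure and absolute
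continuity of Pesin theory \cite{KS}. Pesin blocks that persist under
perturbation appear in \cite{AB}. The use of ergodicity in place of mixing for
rare events is developed in \cite{Zw}, and exponential laws with an implicit
normalization appear in \cite{AS}.

The results have limits. We obtain no speed of convergence, and we do not treat
diffusion coefficients, which are the second subject of \cite{DW}. Tunnels must
be semi-dispersing, which excludes round tubes for $d\ge3$. Rates are identified
only for almost every position of the openings, and not for the Lorentz gas.

Section~\ref{s:not} sets up the framework. Absorbing holes are treated in
Section~\ref{s:esc}, transitions in Section~\ref{s:trans}, and explicit rates in
Section~\ref{s:rates}. Appendix~\ref{a:exch} constructs the exchange map,
Appendix~\ref{a:thm} proves Theorem~\ref{thm:main}, and Appendix~\ref{a:bill}
checks its hypotheses for billiards.

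\section{Notation and detailed method}\label{s:not}

\subsection{Notation}
Let $d\ge2$. A \emph{table} is a bounded open subset $\Omega$ of $\R^d$ or of a
flat torus, whose boundary consists of a closed set $\mathcal E$ of edges and of
finitely many disjoint walls. A wall is the image of a bounded open set
$O\subset\R^{d-1}$ under a $C^3$ embedding $\varphi$, and its relative boundary
lies in $\mathcal E$. It is counted once for each side on which $\Omega$ lies.

A table has \emph{complexity} at most $Y\ge2$ if two conditions hold. First, $Y$
bounds the volume of $\Omega$, the number of walls, the diameter of each $O$, and
the $C^3$ norm and bi-Lipschitz constant of each $\varphi$ on the
$1/Y$-neighborhood of $O$. Second, the $\delta$-neighborhood of $\mathcal E$ has
volume at most $Y\delta^2$ for $\delta\le1$. All our tables have finite
complexity. A table is \emph{semi-dispersing} if the inward normal $\nu$
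satisfies $\langle\delta q,\delta\nu\rangle\ge0$ for every displacement
$\delta q$ along a wall. Flat walls are allowed.

\step{The collision map.}
A collision at $q=\varphi(w)$ with outgoing unit velocity $v$ has coordinates
$x=(w,p)$, where $p=D\varphi(w)^{\mathsf T}v$. We translate the sets $O$ to
mutual distance at least $1$. The collisions then form a bounded open set
$M\subset\R^D$, with $D=2(d-1)$. Lebesgue measure on $M$ is the flux
$\langle v,\nu\rangle\,d\sigma\,dv$, and it is preserved by the collision map
$T$. Liouville measure is the product of this flux and of time along the flights.
Hence the flight time $t$ satisfies
\begin{equation}\label{eq:santalo}
 \int_M t\,d\Leb=|\mathbb S^{d-1}|\,|\Omega| .
\end{equation}

A \emph{chamber} is a semi-dispersing table whose collision map is ergodic and
has no zero Lyapunov exponent. The following tables are known to be chambers:
\begin{itemize}
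\item a torus minus finitely many disjoint closed balls, in any dimension
\cite{Sin,SC,BCST}, and so, by unfolding, a box minus such balls;
\item the planar region between three mutually tangent discs \cite{Reh,CM};
\item the configuration space of hard balls on a torus, modulo translations,
when it is connected \cite{Sim02,Sim13}.
\end{itemize}
These facts only provide examples, and the proofs do not use them.

For a finite family of chambers, $M=\bigsqcup_iM_i$ is the union of their
collision spaces and $T$ acts on each $M_i$. We write $\mu$ and $\mu_i$ for
normalized Lebesgue measure on $M$ and $M_i$. We set $I(x)=i$ on $M_i$ and
$\bar t_i=\int t\,d\mu_i$.

\step{Regular maps.}
A \emph{regular map} is a $\mu$-preserving injection $T$ from an open subset of
full measure of $M$ into $M$, with a measurable \emph{radius}
$r\colon M\to(0,\frac12]$ such that, for almost every $x$, the map $T$ is defined
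and $C^2$ on $B(x,r(x))\subset M$, and
\[
 \|DT\|,\ \|(DT)^{-1}\|,\ \|D^2T\|\ \le\ 1/r(x)\qquad\text{on this ball}.
\]
In particular $|\det DT|=1$.

\subsection{Notation for the different geometries}\label{s:geom}
A family of \emph{holes} is a family of relatively open subsets $\Gamma_\e$ of
the walls such that, for some $C,\beta>0$ and all $\delta\le1$,
\begin{equation}\label{eq:holes}
 \sigma\{\dist(\cdot,\Gamma_\e)\le\delta\}\le C(\delta+\e)^\beta,\qquad
 \sigma\{\dist(\cdot,\partial\Gamma_\e)\le\delta\}\le\e^{-C}\delta .
\end{equation}
Here $\sigma$ is the area on the walls and $\partial\Gamma_\e$ is the relative
boundary. Discs and slits qualify, and they may move with $\e$. We write
$A_\e\subset M$ for the set of collisions on $\Gamma_\e$. Each geometry comes
with a map $T_\e$ and a finite-valued \emph{label} $\omega_\e$ on $M$.

\step{Absorbing holes.}
There is one chamber, and $\Gamma_\e$ is the union of a fixed number of disjoint
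nonempty holes $\Gamma_\e^k$. We take $T_\e=T$. The label tells in which hole, if
any, the collision occurs.

\step{Apertures and tunnels.}
The chambers are disjoint. The coupled table $\Omega_\e\supset\bigcup_i\Omega_i$
is obtained by removing $\Gamma_\e$ from their walls and attaching tunnels. We
assume that:
\begin{itemize}
\item $\Omega_\e$ is semi-dispersing, of complexity at most $\e^{-C}$, with the
chamber walls parametrized as before;
\item the tunnels have volume $o(1)$, and their walls have area
$o(1/|\log\e|)$.
\end{itemize}
Examples are apertures in a common flat wall, any fixed semi-dispersing pore or
junction scaled by $\e$, and, for $d\ge3$, prisms of fixed length and width
$\e$. On $M\setminus A_\e$, the map $T_\e$ is the first return map of the
billiard in $\Omega_\e$ to $M\setminus A_\e$. On $A_\e$ it is the identity. The
label is $I$.

\step{Gaps.}
Place unit discs on a triangular lattice of mesh $2+\e$, and take the quotient by
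a sublattice of fixed finite index. Cut each circle into six equal arcs, one for
each adjacent triangular cell. The chambers are the cells at $\e=0$. The space
$M$ does not depend on $\e$, the map $T_\e$ is the collision map, and the label
is $I$.

\subsection{From the closed chambers to the Markov property}
We now state the properties that the proof uses. They make sense for any bounded
open set $M\subset\R^D$ divided into finitely many open sets $M_i$.

\begin{hypo}\label{hyp}
The maps $T_\e$, $\e\ge0$, are regular, with radii $r_\e$, and $T_0=T$. The label
$\omega_\e$ determines $I$ and is constant on $B(x,r_\e(x))$ for almost every
$x$. Moreover:
\begin{itemize}
\item[(Conv)] $T_\e\to T$ and $DT_\e\to DT$ in measure, and the functions
$\log r_\e$ are uniformly integrable.
\item[(Erg)] $T$ preserves each $M_i$, is ergodic on it, and has no zero Lyapunov
exponent. We denote its Oseledets splitting by $E^u\oplus E^s$.
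\item[(Mon)] There is a bounded continuous field of quadratic forms $Q_x$, all
vanishing on a fixed subspace $V$ of dimension $D/2$, such that
\[
 Q_{T_\e x}(DT_\e(x)v)\ge Q_x(v)
\]
for all $\e\ge0$, all $v$ and almost every $x$. Almost everywhere, $Q$ is
positive definite on $E^u$ and negative definite on $E^s$.
\end{itemize}
\end{hypo}

\begin{prop}\label{prop:check}
The three geometries of Section~\ref{s:geom} satisfy Hypothesis~\ref{hyp}.
\end{prop}

This is proved in Appendix~\ref{a:bill}. Write $\omega_n=\omega_\e\circ T_\e^n$
and $I_n=I\circ T_\e^n$. A \emph{past event} is measurable with respect to
$(\omega_n)_{n\le0}$, and a \emph{future event} with respect to
$(\omega_n)_{n\ge0}$. A family of events $F_\e$ is \emph{slow} if
$\mu(F_\e\,\triangle\,T_\e^{-1}F_\e)\to0$.

\begin{thm}\label{thm:main}
Under Hypothesis~\ref{hyp}, every slow family of future events $F_\e$ satisfies
\[
 \int_M\bigl|\,\mu(F_\e\mid\omega_n,\ n\le0)-\mu_{I_0}(F_\e)\,\bigr|\,d\mu
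 \ \underset{\e\to0}{\longrightarrow}\ 0 .
\]
\end{thm}

The family $F_\e$ is arbitrary, so the convergence is uniform over any class of
future events on which $\mu(F\triangle T_\e^{-1}F)$ tends to $0$ uniformly. The
proof is in Appendix~\ref{a:thm}. It combines the next two lemmas. The first is
the only place where the proof of the theorem needs ergodicity.

\begin{lem}\label{lem:equi}
If $F_\e$ is slow and $g\in L^1(\mu)$, then
\[
 \int_{F_\e}g\,d\mu=\sum_i\mu_i(F_\e)\int_{M_i}g\,d\mu+o(1).
\]
\end{lem}

\begin{proof}
All the maps preserve $\mu$, so Lusin's theorem shows that
$g_\e\circ T_\e\to g\circ T$ in measure whenever $g_\e\to g$ in measure. In
particular $g\circ T_\e^k\to g\circ T^k$ in $L^1$ for each $k$. Since $F_\e$ is
slow,
\[
 \int_{F_\e}g=\int_{T_\e^{-k}F_\e}g\circ T_\e^k=\int_{F_\e}g\circ T^k+o(1).
\]
Average over $0\le k<n$ and let $n\to\infty$, using the mean ergodic theorem.
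\end{proof}

Fix $\chi>0$ such that all Lyapunov exponents of $T$ have modulus greater than
$2\chi$. Let $P^u(x)$ and $P^s(x)$ be the projections of the Oseledets splitting.
The \emph{cell} of center $x_*$ and size $\rho$ is
\[
 Z=\{x_*+v:\ |P^u(x_*)v|\le\rho,\ |P^s(x_*)v|\le\rho\}.
\]
Given $\eta>0$, we write $Z^+$ for the concentric cell of size $(1+\eta)\rho$.

\begin{lem}[Exchange of futures]\label{lem:exch}
Assume Hypothesis~\ref{hyp} and let $\eta\in(0,\frac12)$. There are
$\rho_0,\e_0>0$, a compact set $\Lambda\subset M$ on which $P^u$ is continuous,
and sets $\cR_\e\subset\Lambda$ with $\mu(\cR_\e)\ge1-\eta$ for $0\le\e\le\e_0$,
such that the following holds.

For every cell $Z$ centered in $\Lambda$ of size at most $\rho_0$, and every
$L\ge1$, there is a measurable injection $(x,y)\mapsto([x,y],[y,x])$ from
$(Z\cap\cR_\e)^2$ into $(Z^+)^2$ with two properties.
\begin{itemize}
\item[(i)] The image of a measurable set $B$ has measure at least
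$(1-\eta)(\mu\otimes\mu)(B)$.
\item[(ii)] For $0\le n\le L$, the point $T_\e^{-n}[x,y]$ has the same label as
$T_\e^{-n}x$, and $T_\e^n[x,y]$ has the same label as $T_\e^ny$. In both cases
the two points are at distance at most $e^{-\chi n/4}$.
\end{itemize}
\end{lem}

Nothing in this lemma deteriorates as $L\to\infty$, although the trajectories may
cross the openings arbitrarily often.

From now on, an \emph{initial law} is a fixed probability measure on $M$ that is
absolutely continuous with respect to $\mu$. An absolutely continuous law for the
position and velocity inside the chambers reduces to this case, by going back to
the previous collision.

\section{Absorbing holes}\label{s:esc}
We first recover, for every family of holes, the two properties that the
quasi-stationary distribution gives for Brownian motion. Let $\tau_\e$ be the
exit time and $k_\e$ the index of the exit hole.

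\begin{prop}\label{prop:escape}
There are $\theta_\e\to\infty$ and probability vectors $(\pi_\e^k)_k$ such that,
for every initial law and every $s\ge0$,
\[
 \mathbb P(\tau_\e>s\theta_\e,\ k_\e=k)=e^{-s}\pi_\e^k+o(1).
\]
\end{prop}

\begin{proof}
Let $n_\e$ be the first $n\ge0$ with $T^nx\in A_\e$. It is finite almost surely,
by ergodicity. Set $F(L,k)=\{n_\e\ge L,\ k_\e=k\}$ and $S(L)=\mu(n_\e\ge L)$. The
events $F(L,k)$ and $T^{-1}F(L,k)$ differ only when $x$ or $T^Lx$ lies in $A_\e$,
so they are slow uniformly in $L$. Apply Theorem~\ref{thm:main} with the past
event that $A_\e$ is not visited at times $-L,\dots,-1$. By stationarity,
\begin{equation}\label{eq:mult}
 \mu(F(L+L',k))=S(L)\,\mu(F(L',k))+o(1)\qquad\text{uniformly in }L,L' .
\end{equation}
Summing over $k$ gives $S(L+L')=S(L)S(L')+o(1)$.

Let $L_\e$ be the first $L$ with $S(L)\le1/e$. The jumps of $S$ are at most
$\mu(A_\e)$, so $L_\e\to\infty$ and $S(L_\e)\to1/e$. It follows that
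$S(\lfloor sL_\e\rfloor)\to e^{-s}$ for rational $s$, and then for all $s$ by
monotonicity. Put $\pi_\e^k=\mu(k_\e=k)$ and take $L'=0$ in \eqref{eq:mult}. This
is the claim for $n_\e$ under $\mu$, and Lemma~\ref{lem:equi} extends it to every
initial law. Finally $\tau_\e/n_\e\to\bar t$ in probability by the ergodic
theorem, so we take $\theta_\e=\bar t\,L_\e$.
\end{proof}

\section{Apertures, tunnels and gaps}\label{s:trans}
Let $\Pi_\e(L)$ be the stochastic matrix with entries $\mu_i(I_L=j)$. Let
$X^\e_s$ be the chamber of the last collision with a chamber wall before the
physical time $s$. We equip paths with the topology of convergence in measure on
bounded intervals, which ignores rapid recrossings.

\begin{prop}\label{prop:trans}
Consider apertures and tunnels, or gaps.
\begin{itemize}
\item[(a)] The estimate \eqref{eq:main} holds under $\mu$.
\item[(b)] Let $\theta_\e$ be the first $L$ for which a diagonal entry of
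$\Pi_\e(L)$ is at most $3/4$, and assume that it is finite. Then
$\theta_\e\to\infty$, and every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{eq:sg}
 \Pi_\e(\lfloor s\theta_\e\rfloor)\longrightarrow e^{sG}
 \qquad\text{locally uniformly in }s\ge0,
\end{equation}
for some nonzero Markov generator $G$.
\item[(c)] Suppose that \eqref{eq:sg} holds for some $\theta_\e\to\infty$ and
some generator $G$. Then, for every initial law, $(X^\e_{s\theta_\e})_{s\ge0}$
converges in law to the Markov chain with jump rates $G_{ij}/\bar t_i$.
\item[(d)] Suppose in addition that $G$ is irreducible. Fix $h>0$ and let
$L=\lfloor h\theta_\e\rfloor$. Under $\mu$, the sequence $(I_{kL})_{k\ge0}$ can
be coupled with a Markov chain $(Y_k)$ of transition matrix $e^{hG}$ so that
\[
 \sup_{k\ge0}\ \mathbb P(I_{kL}\ne Y_k)\ \longrightarrow\ 0 .
\]
\end{itemize}
\end{prop}

The finiteness assumption in (b) says that transitions do occur. It holds
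whenever $T_\e$ is mixing on $M\setminus A_\e$ and there are at least two
chambers, in particular for the Lorentz gas \cite{Sin}.

\begin{proof}
\step{Markov property.}
By (Conv), $\mu(I_1\ne I_0)\to0$. Hence an event that depends on a fixed number
of the variables $I_n$ is slow, uniformly in the choice of the times $n$.
Theorem~\ref{thm:main} gives (a). By stationarity, it follows that
\begin{equation}\label{eq:ck}
 \Pi_\e(L+L')=\Pi_\e(L)\Pi_\e(L')+o(1)\qquad\text{uniformly in }L,L' .
\end{equation}

\step{The generator.}
We use the operator norm on $\ell^\infty$. Since $\Pi_\e(1)\to\Id$, we have
$\theta_\e\to\infty$ and $\|\Pi_\e(L)-\Id\|\le\frac12+o(1)$ for $L\le\theta_\e$.
For such $L$, define $g(L)=\log\Pi_\e(L)$ by the power series.

By \eqref{eq:ck}, any limit point of a pair $(\Pi_\e(L),\Pi_\e(L'))$ with
$L+L'\le\theta_\e$ consists of commuting matrices. Their spectra lie in
$\{|z-1|\le\frac12\}$, so the logarithm of their product is the sum of their
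logarithms. By compactness,
\[
 \delta_\e=\max_{L+L'\le\theta_\e}\|g(L+L')-g(L)-g(L')\|\longrightarrow0 .
\]
The function $\tilde g(L)=g(L)-(L/\theta_\e)g(\theta_\e)$ has the same defect and
vanishes at $\theta_\e$. Let $m_1$ and $m_2$ be the maxima of $\|\tilde g\|$ on
$[0,\theta_\e/2]$ and on $[0,\theta_\e]$. Comparing $L$ with $2L$ gives
$2m_1\le m_2+\delta_\e$. Comparing $L$ with $\theta_\e-L$ gives
$m_2\le m_1+\delta_\e$. Hence $m_2\le3\delta_\e$.

Along a subsequence, $g(\theta_\e)$ tends to a matrix $G$. This proves
\eqref{eq:sg} for $s\le1$, and \eqref{eq:ck} extends it to all $s$. The matrices
$e^{sG}$ are stochastic and $e^G\ne\Id$, which proves (b).

\step{Convergence of the process.}
Iterating (a) shows that the finite-dimensional distributions of
$(I_{\lfloor s\theta_\e\rfloor})_s$ under each $\mu_i$ converge to those of the
chain with generator $G$. Lemma~\ref{lem:equi} extends this to every initial law.
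By \eqref{eq:sg},
\[
 \sup_{L\le h\theta_\e}\mu(I_L\ne I_0)=O(h)+o(1).
\]
So the path is close in measure to its discretization with step $h$, and the
convergence holds in the path topology.

Let $t_\e$ be the duration of one step of $T_\e$, with $t_\e=0$ on $A_\e$. Then
$t_\e\to t$ in measure, and $\limsup\int t_\e\le\int t$ by \eqref{eq:santalo}.
Scheff\'e's lemma gives $t_\e\to t$ in $L^1$. For fixed $N$ we therefore have, in
$L^1$,
\[
 \sum_{n<N}(t_\e\circ T_\e^n-\bar t_i)\mathbf 1_{\{I_n=i\}}
 \ \longrightarrow\ \mathbf 1_{M_i}\sum_{n<N}(t\circ T^n-\bar t_i).
\]
The limit has $L^1$ norm $o(N)$, by the ergodic theorem. Now split
$[0,C\theta_\e]$ into blocks of length $N$. Uniformly in $n\le C\theta_\e$, the
time spent in chamber $i$ during the first $n$ steps equals $\bar t_i$ times the
number of these steps in $M_i$, up to $o(\theta_\e)$ in probability. Thus the
occupation times of $(X^\e_{s\theta_\e})$ converge to those of the time-changed
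chain. For paths with values in a finite set, this is equivalent to convergence
in measure, and (c) follows.

\step{Coupling.}
All entries of $e^{hG}$ are at least some $c>0$. Start from $Y_0=I_0$. At each
step, couple optimally the law of $I_{(k+1)L}$ given $(I_0,I_L,\dots,I_{kL})$
with the row $Y_k$ of $e^{hG}$. By (a) and \eqref{eq:sg}, the first law is within
$\delta'_\e\to0$ of the row $I_{kL}$ in mean total variation, uniformly in $k$.
Two rows are at distance at most $1-c$. So $e_k=\mathbb P(I_{kL}\ne Y_k)$
satisfies $e_{k+1}\le(1-c)e_k+\delta'_\e$, and $e_k\le\delta'_\e/c$ for all $k$.
\end{proof}

\section{Explicit rates at typical holes}\label{s:rates}
Transition state theory equates the rate with the equilibrium flux. This requires
that quick returns to the holes be rare, which can fail, for instance at distance
$O(\e)$ from an acute corner. We show that it holds for almost every position.

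Consider one closed chamber, and write $w(x)$ for the wall coordinate of $x$.
Given centers $w_1,\dots,w_m$ and $R>0$, let $W_\e$ be the set of $x$ with
$\min_k|w(x)-w_k|\le R\e$, and set
\[
 \Ret_\e(h)=\e^{1-d}\,\mu\{x\in W_\e:\ T^nx\in W_\e
 \text{ for some }1\le n\le h\e^{1-d}\}.
\]
We call the centers \emph{typical} if
$\lim_{h\to0}\limsup_{\e\to0}\Ret_\e(h)=0$ for every $R$.

\begin{lem}\label{lem:ret}
Almost every $m$-tuple of centers is typical.
\end{lem}

\begin{proof}
Let $N_j$ be decreasing sets with null intersection. The densities of the images
of $\mu|_{N_j}$ under $w$ decrease to $0$ almost everywhere. By Lebesgue's
differentiation theorem, almost every center $w_k$ satisfies
\begin{equation}\label{eq:density}
 \lim_{j\to\infty}\limsup_{\e\to0}\ \e^{1-d}\mu(N_j\cap\{|w-w_k|\le R\e\})=0
 \qquad\text{for every }R .
\end{equation}

\step{A bound on pairs of visits.}
Apply Lemma~\ref{lem:exch} to the constant family $T_\e=T$, with $\eta=1/4$, and
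write $\cR=\cR_0$. Cover $\Lambda$ by finitely many cells $Z$, and discard those
with $\mu(Z\cap\cR)=0$. Let $A^{(n)}$ be the closed $e^{-\chi n/4}$-neighborhood
of $A$ in $M$. If $x\in Z\cap\cR\cap T^nA\cap T^{-n'}B$ and $y\in Z\cap\cR$, then
$[x,y]\in T^nA^{(n)}$ and $[y,x]\in T^{-n'}B^{(n')}$. Property (i) therefore
gives
\[
 \mu(\cR\cap T^nA\cap T^{-n'}B)\le C\mu(A^{(n)})\mu(B^{(n')}).
\]

Let $E_j$ be the set of points that visit $\cR$ at half of the times in $[n,2n)$
or more, for every $n\ge j$. By the ergodic theorem, $E_j$ increases to a set of
full measure. Averaging the previous bound over the time of the visit, we get
\begin{equation}\label{eq:pair}
 \mu(E_j\cap A\cap T^{-l}B)\le2C\mu(A^{(n)})\mu(B^{(n)})
 \qquad(n\ge j,\ l\ge3n),
\end{equation}
with $C$ independent of $j$.

\step{Long lags.}
Take $n=\lceil4|\log\e|/\chi\rceil$, so that $\mu(W_\e^{(n)})=O(\e^{d-1})$. By
\eqref{eq:pair}, the lags $l\ge3n$ contribute at most
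$O(h)+\e^{1-d}\mu(W_\e\setminus E_j)$ to $\Ret_\e(h)$. The last term is
controlled by \eqref{eq:density}.

\step{Short lags, same center.}
Divide the range of $w$ into cubes of side $l^{-2}$. Apply \eqref{eq:pair} with
$n=\lfloor l/3\rfloor$ to each cube and its triple, and sum. For $l\ge3j$ this
gives
\[
 \mu\bigl(E_j\cap\{|w\circ T^l-w|\le l^{-2}\}\bigr)=O(l^{-2}).
\]
Moreover $w\circ T^l\ne w$ almost everywhere for each $l\ge1$, by
Lemma~\ref{lem:Q}. By the Borel--Cantelli lemma,
\[
 \inf_{l\ge1}\ l^2\,|w(T^lx)-w(x)|>0\qquad\text{for almost every }x .
\]
Let $N_j$ be the set where this infimum is at most $1/j$. For small $\e$, a point
outside $N_j$ cannot come back within $2R\e$ of its position in $O(|\log\e|)$
steps. We conclude by \eqref{eq:density}.

\step{Short lags, different centers.}
For fixed $x$, the Borel--Cantelli lemma gives
$\inf_l l^2|w(T^lx)-w_{k'}|>0$ for almost every $w_{k'}$. By Fubini's theorem,
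for almost every $w_{k'}$ this holds for almost every $x$. The previous argument
then applies at almost every $w_k$.
\end{proof}

For $i\ne j$, let $\Phi^\e_{ij}=\Leb\{x\in M_i:T_\e x\in M_j\}$ be the flux from
chamber $i$ to chamber $j$.

\begin{prop}\label{prop:rates}
Assume that the holes lie within distance $O(\e)$ of fixed centers, and that the
centers on the walls of each chamber are typical.
\begin{itemize}
\item[(a)] For apertures and tunnels, suppose that
$\e^{1-d}\Phi^\e_{ij}\to\Phi_{ij}$ for $i\ne j$. Then, for every initial law,
$(X^\e_{s\e^{1-d}})_{s\ge0}$ converges in law to the Markov chain with rates
\[
 \frac{\Phi_{ij}}{|\mathbb S^{d-1}|\,|\Omega_i|}.
\]
If chambers $i$ and $j$ are joined only by an aperture of area $a\e^{d-1}$ in a
common flat wall, then $\Phi_{ij}=|\mathbb B^{d-1}|\,a$. The same holds for a
prism with this cross-section, perpendicular to two flat walls, whatever its
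length.
\item[(b)] For absorbing holes with $\liminf\e^{1-d}|\Gamma_\e|>0$, one can take
\[
 \theta_\e=\frac{|\mathbb S^{d-1}|\,|\Omega|}{|\mathbb B^{d-1}|\,|\Gamma_\e|},
 \qquad \pi_\e^k=\frac{|\Gamma_\e^k|}{|\Gamma_\e|}
\]
in Proposition~\ref{prop:escape}.
\end{itemize}
\end{prop}

\begin{proof}
Let $L=\lfloor h\e^{1-d}\rfloor$, and let $\Ret_\e$ denote the sum over the
chambers. If the step from $x$ changes the chamber, its last flight starts from a
hole, so $x'=T^{-1}T_\e x$ lies in $A_\e$. The orbit then follows $T$ until it
meets a hole again. Another change within $L$ steps thus forces $x'$ to return to
$A_\e$ within $L+1$ steps of $T$.

The map $x\mapsto x'$ preserves $\mu$. Hence, among $L$ consecutive steps, the
expected number of changes followed by another one is $O(h\Ret_\e(2h))$. This
also bounds, up to a factor $2$, the expected number of changes on the event that
there are several. Therefore
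\[
 \Pi_\e(L)_{ij}=\frac{L\,\Phi^\e_{ij}}{\Leb(M_i)}+O(h\Ret_\e(2h))
 \qquad(i\ne j).
\]
Iterate this with \eqref{eq:ck}, and let $\e\to0$ and then $h\to0$. For
intermediate times use $\mu(I_n\ne I_0)=O(n\e^{d-1})$. We obtain \eqref{eq:sg}
with $\theta_\e=\e^{1-d}$ and $G_{ij}=\Phi_{ij}/\Leb(M_i)$.
Proposition~\ref{prop:trans}(c) and \eqref{eq:santalo} give the rates.

The flux through a flat opening $\Gamma$ in one direction is
$|\mathbb B^{d-1}||\Gamma|$. Every particle that enters the prism crosses it,
because the axial velocity is conserved. Flights that join two holes inside a
chamber carry a flux $o(\e^{d-1})$, since the centers are typical. This proves
(a).

For (b), let $A_\e^k$ be the set of collisions on $\Gamma_\e^k$. The same count
gives
\[
 \mu(n_\e<L,\ k_\e=k)=L\mu(A_\e^k)+O(h\Ret_\e(h)).
\]
We conclude with \eqref{eq:mult} and \eqref{eq:santalo}.
\end{proof}

\appendix
\section{Proof of the exchange lemma}\label{a:exch}

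\subsection{Good and bad steps}
We group $N$ steps into one. Put $f=T_\e^N$, $\lambda=\chi N$ and
\[
 H(x)=\sum_{j<N}\log\frac1{r_\e(T_\e^jx)} .
\]
For $j<N$, the map $T_\e^j$ is $e^{H(x)}$-Lipschitz on $B(x,e^{-H(x)})$ and sends
this ball into $B(T_\e^jx,r_\e(T_\e^jx))$. On the same ball, the chain rule gives
\begin{equation}\label{eq:block}
 \|Df\|,\ \|(Df)^{-1}\|\le e^{H(x)},\qquad\|D^2f\|\le e^{3H(x)} .
\end{equation}
Call a matrix $A$ \emph{$c$-strict} from a form $Q$ to a form $Q'$ if, for all
$v$,
\begin{equation}\label{eq:strict}
 Q'(Av)-e^{2\lambda}Q(v)\ge c|v|^2,\qquad
 e^{2\lambda}Q'(Av)-Q(v)\ge c|v|^2 .
\end{equation}
Adding the two inequalities shows that $Q'(Av)\ge Q(v)$.

\begin{lem}\label{lem:good}
Given $\eta_1,\alpha>0$, there are $N,c,H_0,\e_0$ such that, for
$0\le\e\le\e_0$, the points of $M$ can be divided into good and bad points as
follows.
\begin{itemize}
\item[(i)] If $x$ is good, then $H(x)\le H_0$ and $Df(x)$ is $c$-strict from
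$Q_x$ to $Q_{fx}$. It maps $\{Q_x\ge0\}$ within an angle $\alpha$ of $E^u(fx)$,
and its inverse maps $\{Q_{fx}\le0\}$ within an angle $\alpha$ of $E^s(x)$.
\item[(ii)] The function $\psi=(\lambda+H)\mathbf 1_{\mathrm{bad}}$ satisfies
$\int\psi\,d\mu\le\eta_1\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
By uniform integrability, there is $\eta_2>0$ such that
$\int_B(\chi-\log r_\e)\,d\mu\le\eta_1\chi$ whenever $\mu(B)\le\eta_2$. As $T_\e$
preserves $\mu$, (ii) holds for every $N$ once the bad set has measure at most
$\eta_2$.

Take first $\e=0$. By Oseledets' theorem and (Mon), there are $K$ and a set
$\Lambda_K$ of measure at least $1-\eta_2/8$ on which
\begin{gather*}
 Q(u)\ge|u|^2/K,\qquad Q(s)\le-|s|^2/K,\\
 |DT^nu|\ge e^{2\chi n}|u|/K,\qquad|DT^ns|\le Ke^{-2\chi n}|s|
\end{gather*}
for all $u\in E^u$, $s\in E^s$ and $n\ge0$. Since $Q$ is bounded, there is $K'$
such that, on $\Lambda_K$,
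\begin{equation}\label{eq:young}
 \frac{|u|^2}{2K}-K'|s|^2\le Q(u+s)\le K'|u|^2-\frac{|s|^2}{2K}.
\end{equation}
Let $x\in\Lambda_K\cap T^{-N}\Lambda_K$, $A=DT^N(x)$ and $v=u+s$. The two
left-hand sides in \eqref{eq:strict} are respectively at least
\begin{gather*}
 \Bigl(\frac{e^{4\lambda}}{2K^3}-K'e^{2\lambda}\Bigr)|u|^2
 +\Bigl(\frac{e^{2\lambda}}{2K}-K'K^2e^{-4\lambda}\Bigr)|s|^2,\\
 \Bigl(\frac{e^{6\lambda}}{2K^3}-K'\Bigr)|u|^2
 +\Bigl(\frac1{2K}-K'K^2e^{-2\lambda}\Bigr)|s|^2 .
\end{gather*}
For large $N$, both are at least $|v|^2/(8K)$. If $Q_x(v)\ge0$, then
\eqref{eq:young} gives $|s|\le C|u|$, so $|As|\le Ce^{-4\lambda}|Au|$ with $C$
independent of $N$. The estimate for $A^{-1}$ is symmetric. We fix $N$ so large
that both angles are at most $\alpha/2$.

As $\e\to0$, the quantities $Df(x)$, $Q_{fx}$ and $E^u(fx)$ converge in measure
to their values at $\e=0$, as in the proof of Lemma~\ref{lem:equi}. So, for small
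$\e$, the strictness and angle conditions hold with $c=1/(16K)$ outside a set of
measure $\eta_2/2$. By Markov's inequality, $H\le H_0$ outside another such set
if $H_0$ is large.
\end{proof}

We now choose the objects of Lemma~\ref{lem:exch}. Lusin's theorem gives a
compact set $\Lambda$ with $\mu(\Lambda)\ge1-\eta/2$ on which $P^u$ is
continuous. We take $\alpha$ small in terms of $\Lambda$ and $\eta$, as specified
below, and apply Lemma~\ref{lem:good} with $\eta_1=\eta/80$. Put
$\kappa=\lambda/20$ and $\gamma=\lambda/2$. Let $\cR_\e$ be the set of
$x\in\Lambda$ such that, for both signs,
\begin{equation}\label{eq:reg}
 \sum_{j=0}^n\psi(f^{\pm j}x)\le\kappa(n+1)\qquad\text{for all }n\ge0 .
\end{equation}
We also remove from $\cR_\e$ the null set of orbits on which one of the almost
everywhere statements fails. The maximal ergodic theorem, which does not require
$f$ to be ergodic, gives
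\[
 \mu(\cR_\e)\ge1-\eta/2-2\eta_1\lambda/\kappa=1-\eta .
\]
Since $\psi\ge\lambda$ at bad points, $x$ and $f^{-1}x$ are good for every
$x\in\cR_\e$.

Below, $C$ may depend on all these choices, but not on $\e$, $L$, $\rho$ or the
points considered. The size $\rho_0$ is chosen last.

\subsection{The linear problem}
Let $x,y\in Z\cap\cR_\e$, where $Z$ has center $x_*$ and size $\rho\le\rho_0$.
Fix $b$ with $bN>L$. Define
\[
 \bar x_n=f^nx\quad(-b\le n<0),\qquad\bar x_n=f^ny\quad(0\le n\le b).
\]
Set $A_n=Df(\bar x_n)$, $Q_n=Q_{\bar x_n}$ and $\psi_n=\psi(\bar x_n)$, and let
$\Phi(n,k)$ be the cocycle generated by the $A_n$. The form $Q$ is uniformly
continuous on $\Lambda$. Hence $A_{-1}$ is $c/2$-strict from $Q_{-1}$ to
$Q_0=Q_y$ if $\rho_0$ is small. So $Q_n$ is nondecreasing along the cocycle, and
every good step is $c/2$-strict. Put
\[
 E_n^u=\Phi(n,-b)V,\qquad E_n^s=\Phi(n,b)V .
\]
Then $Q_n\ge0$ on $E_n^u$ and $Q_n\le0$ on $E_n^s$.

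\step{Contraction.}
Let $v_j\in E_j^u$ be an orbit of the cocycle, let $n\le k$, and put
$\Psi=\sum_{n\le j<k}\psi_j$. We claim that
\begin{equation}\label{eq:contr}
 |v_n|\le Ce^{2\Psi-\lambda(k-n)}|v_k| .
\end{equation}
If every step in $[n,k)$ is bad, this follows from \eqref{eq:block} and
$\Psi\ge\lambda(k-n)$. Otherwise let $m$ be the first good step. Then
$|v_n|\le e^\Psi|v_m|$, and $\frac c2|v_m|^2\le Q_{m+1}(v_{m+1})$ by
\eqref{eq:strict}. Each later good step multiplies $Q$ by at least
$e^{2\lambda}$, and no step decreases it. There are at least $k-n-\Psi/\lambda$
good steps, and $Q_k(v_k)\le C|v_k|^2$. This proves \eqref{eq:contr}.

Vectors of $E^s$ satisfy the same bound forward in time. To see this, use the
last good step and the second inequality in \eqref{eq:strict}.

\step{Angles.}
At a good step $m<b$, \eqref{eq:strict} gives $Q_m(s)\le-\frac c2|s|^2$ for
$s\in E_m^s$. If $v=u+s$ with $u\in E_m^u$, then
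\[
 0\le Q_m(v-s)\le-\tfrac c2|s|^2+C|v|(|v|+|s|),
\]
so $|s|\le C|v|$. Thus $\R^D=E_m^u\oplus E_m^s$, with bounded projections
$P_m^u,P_m^s$. For any $k$, transport this splitting from the good step $m<b$
between $0$ and $k$ that is nearest to $k$. By \eqref{eq:block} and
\eqref{eq:reg}, we get $\|P_k^u\|,\|P_k^s\|\le Ce^{2\kappa|k|}$.

\step{Green function.}
By \eqref{eq:reg}, the sum of the $\psi_j$ between $n$ and $k$ is at most
$2\kappa(|k|+|n-k|+1)$. Hence $\Phi(n,k)P_k^s$ for $n\ge k$, and $\Phi(n,k)P_k^u$
for $n\le k$, have norm at most
\[
 Ce^{6\kappa|k|}e^{-(\lambda-4\kappa)|n-k|}.
\]
Let $\mathcal X$ be the space of sequences $(\xi_n)_{|n|\le b}$ with
$\xi_{\pm b}\in V$, normed by $\|\xi\|=\sum_ne^{\gamma|n|}|\xi_n|$. Define
$(\cL\xi)_{n+1}=\xi_{n+1}-A_n\xi_n$ for $-b\le n<b$. The equation $\cL\xi=g$ is a
square linear system, and it is solved by
\begin{equation}\label{eq:green}
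 \xi_n=\sum_{-b<k\le n}\Phi(n,k)P_k^sg_k-\sum_{n<k\le b}\Phi(n,k)P_k^ug_k .
\end{equation}
Since $\lambda-4\kappa>\gamma$, the operator $\cL$ is invertible and
\begin{equation}\label{eq:inv}
 \|\cL^{-1}g\|\le C\sum_ke^{(\gamma+6\kappa)|k|}|g_k| .
\end{equation}

\subsection{Construction of the exchange}
We look for an $f$-orbit $z_n=\bar x_n+\xi_n$ with $\xi\in\mathcal X$. The
equation is $\cL\xi=g^0+\mathcal N(\xi)$, where $g_0^0=x-y$, the other entries of
$g^0$ vanish, and
\[
 \mathcal N(\xi)_{n+1}=f(\bar x_n+\xi_n)-f(\bar x_n)-A_n\xi_n .
\]
By \eqref{eq:reg}, $H(\bar x_n)\le C+\kappa|n|$. So $\mathcal N$ is defined for
$\|\xi\|\le\rho_1$, if $\rho_1$ is a small constant, and the second derivatives
involved are at most $Ce^{3\kappa|n|}$. As $9\kappa\le\gamma$, \eqref{eq:inv}
gives
\[
 \|\cL^{-1}(\mathcal N(\xi)-\mathcal N(\xi'))\|
 \le C\max(\|\xi\|,\|\xi'\|)\,\|\xi-\xi'\| .
\]
Fix $\rho_1$ with $C\rho_1\le\frac12$. For $\rho_0$ small, the contraction
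principle gives a unique solution with $\|\xi\|\le\rho_1$. It satisfies
$\|\xi\|\le C\rho$ and $\|\xi-\cL^{-1}g^0\|\le C\rho^2$. We set $[x,y]=z_0$.

\step{Labels and distances.}
The point $z_n$ lies in $B(\bar x_n,e^{-H(\bar x_n)})$. So the two orbits have the
same labels at the $N$ intermediate steps of $T_\e$, where their distance is at
most $C\rho e^{-(\gamma-\kappa)|n|}$. Also $|z_0-x|\le C\rho<r_\e(x)$. Since
$\gamma-\kappa>\chi N/4$, property (ii) holds for small $\rho_0$.

\step{Location.}
The steps $-1$ and $0$ are good. By Lemma~\ref{lem:good}(i), $E_0^u$ and $E_0^s$
are within an angle $\alpha$ of $E^u(x)$ and $E^s(y)$. All these spaces have
dimension $D/2$, because $V$ meets neither $E^u$ nor $E^s$. Thus $P_0^s$ is as
close to $P^s(x_*)$ as we wish if $\alpha$ and $\rho_0$ are small, and the
required smallness of $\alpha$ depends only on $\Lambda$ and $\eta$. By
\eqref{eq:green},
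\begin{align*}
 [x,y]-x_*&=y-x_*+P_0^s(x-y)+O(\rho^2)\\
 &=P^u(x_*)(y-x_*)+P^s(x_*)(x-x_*)+(P_0^s-P^s(x_*))(x-y)+O(\rho^2).
\end{align*}
Hence $[x,y]\in Z^+$.

\step{Injectivity.}
Suppose that $(x,y)$ and $(\tilde x,\tilde y)$ have the same image. The pasts of
$x$ and $\tilde x$ are both $C\rho$-close to that of $[x,y]$, in the weighted
norm. Their futures are both $C\rho$-close to that of $[y,x]$. Their positions at
times $\pm b$ agree modulo $V$. Uniqueness in the construction of $[x,x]=x$ gives
$\tilde x=x$. In the same way $\tilde y=y$.

\subsection{The Jacobian}
Let $\pi$ be the orthogonal projection onto $V^\perp$, and let
\[
 \Xi(x)=(\pi f^{-b}x,\ \pi f^bx).
\]
Let $U(x)$ and $\Sigma(x)$ be the images of the unit $(D/2)$-vector of $V$ under
$Df^b(f^{-b}x)$ and $Df^{-b}(f^bx)$. Since $|\det Df|=1$, the Jacobian of $\Xi$
has modulus
\[
 J(x)=|U(x)\wedge\Sigma(x)| .
\]
Indeed, $D(\pi f^{-b})$ kills the span of $U$ and multiplies volume on the span
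of $\Sigma$ by the factor $J/|\Sigma|$, and symmetrically for $D(\pi f^b)$.

The determinant of $\cL$ has the same form. Make the unimodular change of
variables $\xi_n\mapsto\Phi(0,n)\xi_n$, do the same for $g$, and eliminate the
interior unknowns. This gives
\[
 |\det\cL|=|U(x)\wedge\Sigma(y)| .
\]
If $\cL_z$ is the operator built from the matrices $Df(z_n)$, the same
computation gives $|\det\cL_z|=J([x,y])$.

Write $\cL^{-1}\cL_z=\Id+\sum_nB_n$, where $B_n$ accounts for the difference
$A_n-Df(z_n)$. Each $B_n$ has rank at most $D$, and
$\|B_n\|\le Ce^{9\kappa|n|}|\xi_n|$ by \eqref{eq:inv}. Thus
$\sum_n\|B_n\|\le C\rho$. With $B=\sum_nB_n$, we get
$|\operatorname{tr}B^k|\le D(C\rho)^k$ for all $k\ge1$, and so
$\det(\Id+B)=1+O(\rho)$. Therefore, uniformly in $b$,
\begin{equation}\label{eq:det}
 J([x,y])=(1+O(\rho))\,|U(x)\wedge\Sigma(y)| .
\end{equation}

In the local coordinates $\Xi\times\Xi$, the exchange swaps $\pi f^bx$ and
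$\pi f^by$. Near each pair of its domain, this swap defines a $C^1$
diffeomorphism. By uniqueness, it coincides with the exchange at all nearby pairs
of the domain. Countably many such neighborhoods cover the domain, so the
exchange is measurable and the change of variables formula applies. By
\eqref{eq:det}, its Jacobian is
\[
 \frac{J(x)J(y)}{J([x,y])J([y,x])}=(1+O(\rho))\,
 \frac{|U(x)\wedge\Sigma(x)|\,|U(y)\wedge\Sigma(y)|}
      {|U(x)\wedge\Sigma(y)|\,|U(y)\wedge\Sigma(x)|}.
\]
The lengths of the four multivectors cancel, so the last fraction depends only on
the spaces they span. These are close to $E^u(x_*)$ and $E^s(x_*)$, which are
uniformly transverse on $\Lambda$. The Jacobian is therefore at least $1-\eta$ if
$\alpha$ and then $\rho_0$ are small. Together with injectivity, this proves
property (i) and completes the proof of Lemma~\ref{lem:exch}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{a:thm}
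Fix $\eta$ and apply Lemma~\ref{lem:exch}. Cells centered in $\Lambda$ have
bounded eccentricity. By Vitali's covering theorem, finitely many disjoint cells
$Z$ of size at most $\rho_0$ cover $\Lambda$ up to a set of measure $\eta$, with
each $Z^+$ contained in a single $M_i$. These cells do not depend on $\e$.

Let $G$ be a past event and $F$ a future event, both depending on finitely many
labels. If $x\in G\cap F\cap Z\cap\cR_\e$ and $y\in Z\cap\cR_\e$, then
$[x,y]\in G\cap Z^+$ and $[y,x]\in F\cap Z^+$. Hence
\[
 (1-\eta)\,\mu(G\cap F\cap Z\cap\cR_\e)\,\mu(Z\cap\cR_\e)
 \le\mu(G\cap Z^+)\,\mu(F\cap Z^+).
\]
It follows that
\begin{equation}\label{eq:cell}
 \mu(G\cap F\cap Z)\le
 \frac{\mu(G\cap Z^+)\,\mu(F\cap Z^+)}{(1-\eta)\mu(Z)}
 +2\mu(Z\setminus\cR_\e).
\end{equation}
This bound does not involve the number of labels. By approximation at fixed $\e$,
it holds for all past and future events.

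Take $F=F_\e$. For $Z\subset M_i$, Lemma~\ref{lem:equi} gives
\[
 \mu(F_\e\cap Z^+)=(1+\eta)^D\mu(Z)\mu_i(F_\e)+o(1).
\]
We also have
\[
 \sum_{Z\subset M_i}\mu(G\cap Z^+)\le\mu(G\cap M_i)+(1+\eta)^D-1 .
\]
The cells miss a set of measure at most $2\eta$. Summing \eqref{eq:cell}, we
obtain
\[
 \mu(G\cap F_\e\cap M_i)\le\mu(G\cap M_i)\,\mu_i(F_\e)+C_D\,\eta+o(1),
\]
uniformly over past events $G$, with $C_D$ depending only on $D$. The same bound
for the complement of $F_\e$ gives the reverse inequality. Finally, choose for
$G$ the event $\{\mu(F_\e\mid\omega_n,\ n\le0)>\mu_i(F_\e)\}$ and then its
complement. Summing over $i$ and letting $\eta\to0$ proves the theorem.\qed

\section{On the collision map of a semi-dispersing table}\label{a:bill}
The next two lemmas are of a classical kind \cite{KS,Woj,LW}. We prove them
because we need uniformity in the table.

\begin{lem}\label{lem:radius}
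The collision map of a table of complexity at most $Y$ is regular, with a radius
satisfying $\Leb\{r<\delta\}\le Y^C\delta^{1/C}$ for $\delta\le1$, where
$C=C(d)$.
\end{lem}

\begin{proof}
Implied constants are powers of $Y$, and we may assume that $\delta$ is smaller
than a negative power of $Y$. Call a flight \emph{safe} if:
\begin{itemize}
\item its length is at most $1/\delta$;
\item it stays at distance more than $\delta$ from $\mathcal E$;
\item whenever it is within $\delta$ of a wall, it makes an angle at least
$\delta$ with this wall at the nearest point.
\end{itemize}

Unsafe flights have measure $O(\delta)$. For flights longer than $1/\delta$, this
follows from \eqref{eq:santalo}. Next, consider the phase points within $2\delta$
of $\mathcal E$, together with those within $2\delta$ of a wall and at an angle
$O(\delta)$ with it. This set has Liouville measure $O(\delta^2)$. Any other
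unsafe flight of length at least $\delta$ spends a time at least $\delta/2$ in
it, so these flights have measure $O(\delta)$. Finally, a shorter unsafe flight
starts within $2\delta$ of $\mathcal E$, or at an angle $O(\delta)$ with a wall
lying within $2\delta$ of its starting point. Both events have measure
$O(\delta)$.

Let $x$ be safe, and extend its flight by $\delta^2$ at both ends. If $C$ is
large, the rays with data in $B(x,\delta^C)$ stay within $\delta^3$ of this
segment. They meet walls only away from the edges, and at angles at least
$\delta/2$. By the implicit function theorem, the intersection times are $C^2$
functions of the data, with derivatives bounded by powers of $1/\delta$. Two of
these times cannot cross, because the walls are disjoint and the intersections
are transverse. Hence the first collision is given by a single branch on the
whole ball. This bounds $DT$ and $D^2T$, and $|\det DT|=1$ bounds $(DT)^{-1}$. So
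the radius at $x$ can be taken to be a power of $\delta$.
\end{proof}

For a tangent vector at $x=(w,p)$, let $\delta q$ and $\delta v$ be the
variations of the collision point and of the outgoing velocity. Define
\[
 Q_x=\langle\delta q,\delta v\rangle
 =\delta w\cdot\delta p-v\cdot D^2\varphi(w)(\delta w,\delta w),
 \qquad V=\{\delta w=0\}.
\]
This field is bounded and continuous, and it vanishes on $V$.

\begin{lem}\label{lem:Q}
In a semi-dispersing table, $Q$ does not decrease along trajectories, and
$w\circ T^l\ne w$ almost everywhere for every $l\ge1$. In a chamber, $Q$ is
positive definite on $E^u$ and negative definite on $E^s$.
\end{lem}

\begin{proof}
A flight of length $t$ increases $\langle\delta q,\delta v\rangle$ by
$t|\delta v|^2$. A reflection increases it by
$2\langle v,\nu\rangle\langle\delta q,\delta\nu\rangle\ge0$.

A nonzero vector of $V$ has $\delta v\ne0$. Its images therefore have $Q>0$, and
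do not lie in $V$. If $w\circ T^l=w$ on a set of positive measure, the
derivatives of both sides would agree at almost every point of this set. Then
$DT^l$ would map $V$ into $V$, a contradiction.

For a vector of $E^s$, the form tends to $0$ along the future orbit, so $Q\le0$.
If $Q=0$, it remains $0$, and $\delta v=0$ on all later flights. The component of
$\delta q$ orthogonal to $v$ then has constant length. This length also tends to
$0$, so the vector vanishes. Reversing time gives the statement for $E^u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
Condition (Erg) is the definition of a chamber, and (Mon) follows from
Lemma~\ref{lem:Q}. For gaps, the walls only move by translations, so $Q$ does not
depend on $\e$. It remains to check (Conv).

\step{Gaps.}
The complexity is bounded uniformly in $\e$, so Lemma~\ref{lem:radius} gives
uniform integrability. The maps and their derivatives converge at every point
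whose flight in the closed cell is transverse and avoids the cusps.

\step{Absorbing holes.}
Let $r_\e^\circ(x)$ be the minimum of $r(x)$ and of the distance from $x$ to the
collisions on the boundaries of the holes. We may assume $C\ge1$ in
\eqref{eq:holes}. Use its first bound for $\delta\ge\e^{2C}$ and its second bound
for $\delta<\e^{2C}$. This gives $\mu(r_\e^\circ<\delta)\le C'\delta^{\beta'}$
for some $C',\beta'>0$ independent of $\e$. So $r_\e=r_\e^\circ$ is a suitable
radius.

\step{Apertures and tunnels.}
On $A_\e$ we take $r_\e=r_\e^\circ$. Outside $A_\e\cup T^{-1}A_\e$ we take
$r_\e(x)=r_\e^\circ(x)\,r_\e^\circ(Tx)$, and $T_\e=T$ on the corresponding ball.
These choices have uniformly integrable logarithms. Since
$\mu(A_\e)=O(\e^\beta)$, they also give the convergence in measure.

It remains to treat $x\in T^{-1}A_\e\setminus A_\e$. Let $\tilde r_\e$ be the
radius of the collision map of $\Omega_\e$. As in \eqref{eq:block}, we can take
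for $r_\e(x)$ the product of the values of $\tilde r_\e^{\,3}$ at $x$ and at the
tunnel collisions that precede $T_\e x$. Distinct excursions use distinct
collisions. The integral of $|\log r_\e|$ over $T^{-1}A_\e\setminus A_\e$ is
therefore at most $3\int_B|\log\tilde r_\e|$, where $B$ is the union of this set
and of the tunnel collisions.

By assumption, $\Leb(B)=o(1/|\log\e|)$. Apply Lemma~\ref{lem:radius} with
$Y=\e^{-C}$, and split the integral at $\tilde r_\e=\e^{C''}$ for a large
constant $C''$. This gives
\[
 \int_B|\log\tilde r_\e|\,d\Leb\le C''\Leb(B)\,|\log\e|+O(\e)\longrightarrow0,
\]
which completes the proof of uniform integrability.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Abadi and B. Saussol, Hitting and returning to rare events for
all alpha-mixing processes, \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{AB} A. Avila and J. Bochi, Nonuniform hyperbolicity, global dominated
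splittings and generic properties of volume-preserving diffeomorphisms,
\emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{BCST} P. B\'alint, N. Chernov, D. Sz\'asz and I. P. T\'oth,
Multi-dimensional semi-dispersing billiards: singularities and the fundamental
theorem, \emph{Ann. Henri Poincar\'e} 3 (2002).
\bibitem{BT} P. B\'alint and I. P. T\'oth, Exponential decay of correlations in
multi-dimensional dispersing billiards, \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{Bun} L. A. Bunimovich, Decay of correlations in dynamical systems with
chaotic behavior, \emph{Sov. Phys. JETP} 62 (1985).
\bibitem{BS} L. A. Bunimovich and Y. Su, Back to boundaries in billiards,
arXiv:2203.00785.
\bibitem{Car} L. Carillo, Narrow escape problems beyond spherical holes: slits
and tubes, arXiv:2610.26514.
\bibitem{CLNSV} L. Carillo, T. Leli\`evre, T. Normand, G. Stoltz and U. Vaes, The
narrow escape problem in arbitrary dimension, arXiv:2608.02212.
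\bibitem{CM} N. Chernov and R. Markarian, Dispersing billiards with cusps: slow
decay of correlations, \emph{Comm. Math. Phys.} 270 (2007).
\bibitem{DWY} M. Demers, P. Wright and L.-S. Young, Escape rates and physically
relevant measures for billiards with small holes, arXiv:0904.1135.
\bibitem{DW} D. Dolgopyat and P. Wright, The diffusion coefficient for piecewise
expanding maps of the interval with metastable states, arXiv:1011.5330.
\bibitem{GHW} C. Gonz\'alez Tokman, B. R. Hunt and P. Wright, Approximating
invariant densities of metastable systems, arXiv:0905.0223.
\bibitem{HS} D. Holcman and Z. Schuss, Escape through a small opening: receptor
trafficking in a synaptic membrane, \emph{J. Stat. Phys.} 117 (2004).
\bibitem{KS} A. Katok and J.-M. Strelcyn, \emph{Invariant Manifolds, Entropy and
Billiards; Smooth Maps with Singularities}, Lecture Notes in Math. 1222,
Springer, 1986.
\bibitem{KL} G. Keller and C. Liverani, Rare events, escape rates and
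quasistationarity: some exact formulae, \emph{J. Stat. Phys.} 135 (2009).
\bibitem{LRS} T. Leli\`evre, M. Rachid and G. Stoltz, A spectral approach to the
narrow escape problem in the disk, arXiv:2401.06903.
\bibitem{LW} C. Liverani and M. P. Wojtkowski, Ergodicity in Hamiltonian systems,
\emph{Dynamics Reported} 4 (1995).
\bibitem{MZ} J. Machta and R. Zwanzig, Diffusion in a periodic Lorentz gas,
\emph{Phys. Rev. Lett.} 50 (1983).
\bibitem{PS} F. P\`ene and B. Saussol, Spatio-temporal Poisson processes for
visits to small sets, \emph{Israel J. Math.} 240 (2020).
\bibitem{Reh} J. Reh\'a\v cek, On the ergodicity of dispersing billiards,
\emph{Random Comput. Dynam.} 3 (1995).
\bibitem{Sim02} N. Sim\'anyi, The complete hyperbolicity of cylindric billiards,
\emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{Sim13} N. Sim\'anyi, Singularities and non-hyperbolic manifolds do not
coincide, \emph{Nonlinearity} 26 (2013).
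\bibitem{Sin} Ya. G. Sinai, Dynamical systems with elastic reflections,
\emph{Russian Math. Surveys} 25 (1970).
\bibitem{SC} Ya. G. Sinai and N. I. Chernov, Ergodic properties of certain
systems of two-dimensional discs and three-dimensional balls, \emph{Russian Math.
Surveys} 42 (1987).
\bibitem{Woj} M. Wojtkowski, Invariant families of cones and Lyapunov exponents,
\emph{Ergodic Theory Dynam. Systems} 5 (1985).
\bibitem{Zw} R. Zweim\"uller, Hitting times and positions in rare events,
arXiv:1810.10381.
\end{thebibliography}
\end{document}
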